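# Universal families for pants decompositions have superpolynomial size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of curves on the closed orientable surface of genus $g$ is *universal* if it contains a pants decomposition of every homeomorphism type. The best known lower bound on its size was $\Omega(g^2/\log^2 g)$, and it was open whether polynomial size is possible. We prove that every universal family has at least $\exp(g^{c/\log\log g})$ curves. The main tool is a bound on the number of cubic graphs reachable by arbitrarily long flip sequences in which a final vertex depends, on average, on few initial vertices.

## 1. Introduction

Let $S_g$ be the closed orientable surface of genus $g\ge2$. A *curve* is an isotopy class of essential simple closed curves. The *type* of a pants decomposition is its homeomorphism class. Through dual graphs, types correspond to connected cubic multigraphs on $2g-2$ vertices. Let $U(g)$ be the least size of a set of curves that contains a pants decomposition of every type.

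### Previous results

Fuladi, de Mesmay and Parlier [5] introduced $U(g)$. They proved $\Omega(g^{4/3-\varepsilon})\le U(g)\le 3^{2g-1}$ and posed the gap as their main open problem. The best bounds so far are due to Bin, Fuladi, de Mesmay and Tinarrage [1]:
$$\Omega(g^2/\log^2 g)\le U(g)\le 2^{O(\sqrt{g\log g})}.$$
They also showed that, for fixed $k$ and large $g$, curves pairwise crossing at most $k$ times cannot form a universal family. They left open whether $U(g)$ grows superpolynomially [1, Question 4].

The problem comes from graph drawing. A Riemannian metric on $S_g$ is *$k$-universal* if every simple graph embeddable in $S_g$ has an embedding in which each edge is a concatenation of at most $k$ shortest paths. Hubard, Kaluža, de Mesmay and Tancer [6] constructed $O(g)$-universal metrics. By [1], $k$ must tend to infinity with $g$, but no rate is given there.

### New results

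Throughout, $c,C>0$ and all implied constants are absolute, and $\log=\log_2$.

**Theorem 1.** *Let $g$ be large and $L\ge\log g$. A set of at most $2^L$ curves on $S_g$ contains pants decompositions of at most $L^{Cg\log\log g}$ types. Consequently,*
$$U(g)\ \ge\ \exp\!\big(g^{\,c/\log\log g}\big).$$

This answers Question 4 of [1] affirmatively, and it also excludes quasi-polynomial size. Together with the upper bound of [1], it shows that $U(g)$ has intermediate growth. We do not determine whether $\log U(g)$ is at least a fixed power of $g$.

**Corollary 2.** *For large $g$, every $k$-universal metric on $S_g$ has $k\ge g^{\,c/\log\log g}$.*

### Method and credits

We borrow the idea of insertion by flips, by which Cortés, Grima, Hurtado, Márquez, Santos and Valenzuela [4] connect triangulations on the cylinder. They first insert a common coarse set of edges, flipping only among the triangles that each edge crosses. What remains is local, and it is controlled by a containment property that new diagonals inherit from old ones.

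Our counting argument has a similar outline. The coarse set is a small random subset of the pants curves. The other curves are inserted by flips, and every curve through a new vertex passed through both vertices that it replaced.

Since curves may cross arbitrarily often, the number $t$ of flips is unbounded. The bound $2^{O(n+t)}$ of Sleator, Tarjan and Thurston [10] on the number of reachable $n$-vertex graphs therefore gives nothing. Our main new ingredient, Theorem 3, replaces $t$ by a measure of dependence.

The sampling step is in the style of Clarkson and Shor [2], and conditioning on a few random curves is also used in [1]. Our flips are train-track splittings [8]. Lemma 4 uses Cohen's idea of least elements in a random order [3]. Reordering flips along their dependence order appears in [7].

## 2. Flip sequences with few dependencies

Fix a set $\Omega$ of $3n$ *darts*, grouped into pairs $\{e,\bar e\}$ called *edges*. A *state* is a partition of $\Omega$ into $n$ triples, called *vertices*. Thus a state is a cubic multigraph. A *flip* replaces two distinct vertices $\{e,a,b\}$ and $\{\bar e,c,d\}$ by $\{e,a,c\}$ and $\{\bar e,b,d\}$. It *consumes* the first two and *creates* the last two.

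The *nodes* of a finite flip sequence are the $n$ initial vertices, called *inputs*, and the vertices created by its flips. A triple that is created again counts as a new node. The $n$ nodes that are never consumed are the *outputs*.

Let $\le$ be the partial order on nodes generated by putting both nodes consumed by a flip below both nodes that it creates. A *dependent pair* is an input $x$ and an output $y$ with $x\le y$.

Assume that $n$ is large, and put $\ell=\lceil\log n\rceil$.

**Theorem 3.** *Let $\ell\le K\le n$. From any given state, at most $K^{Cn\log\log n}$ states can be reached by flip sequences with at most $nK$ dependent pairs.*

We bound numbers of states by describing them to a decoder in few bits.

### 2.1 Preliminaries

Call a sequence *$(D,m)$-bounded* if there are a set $I$ of inputs and a set $O$ of outputs such that:

- together they omit at most $m$ inputs and outputs;
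- each member of $I$ is below at most $D$ members of $O$;
- each member of $O$ is above at most $D$ members of $I$.

Let $N(D,m)$ be the maximum, over initial states, of the number of final states of such sequences.

The nodes containing a given dart form a chain from an input to an output. The dart is *good* if this input is in $I$ and this output is in $O$, and *bad* otherwise. There are at most $3m$ bad darts. We use four simple facts.

**(F1)** *If sets $I,O$ omit at most $m$ elements and span at most $nK$ dependent pairs, then the sequence is $(K\ell^3,\ m+2n/\ell^3)$-bounded.*

Indeed, delete the elements lying in more than $K\ell^3$ of these pairs.

**(F2)** *In a $(D,m)$-bounded sequence, at most $3D$ good darts lie in nodes $\ge x$, for each $x\in I$. Likewise, at most $3D$ good darts lie in nodes $\le y$, for each $y\in O$.*

In the first case such a dart ends in a member of $O$ above $x$. The second case is symmetric.

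**(F3)** *In every state of a sequence, the vertices $\ge x$ induce a connected subgraph, for each input $x$.*

This follows by induction. A flip that consumes such a vertex creates two such vertices, and contracting the flipped edge gives the same graph before and after the flip.

**(F4)** *Suppose the decoder knows a set $\Omega'$ that is a union of vertices of an unknown state, and knows labels on all but $b$ darts of $\Omega'$. Suppose that labelled darts in one vertex have the same label, and that no label is used more than $3D$ times, where $D\ge2$. Then $O(n\log D+b\ell)$ further bits determine these vertices.*

List the vertices that contain an unlabelled dart. For every other dart, name its two companions among the darts with its label.

### 2.2 A first bound

**Lemma 4.** *If $D\ge2$ and $m\le n/\ell^2$, then $\log N(D,m)=O(n\log^2D)$.*

*Proof.* Fix the initial state. For each final state, fix one sequence reaching it, with its sets $I,O$.

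Order the $n$ inputs uniformly at random. The *colour* of a node is the least member of $I$ below or equal to it, if there is one. Along the chain of a dart, the colour, once defined, can only decrease. Let $\kappa(d)$ be the number of colours taken by the dart $d$.

The sets of members of $I$ below the successive nodes containing $d$ are nested. List their elements in order of appearance, breaking ties independently of the random order. The $i$th element is the least so far with probability $1/i$. Hence $\mathbb E\,\kappa(d)\le1+\ln D$ for good $d$, and $\mathbb E\,\kappa(d)\le1+\ln n$ for all $d$. Therefore
$$Z=\sum_{d\text{ good}}\kappa(d)+\ell\sum_{d\text{ bad}}\kappa(d)$$
has expectation $O(n\log D)$. By Markov's inequality and averaging, one order gives $Z=O(n\log D)$ for at least half of the final states. Fix that order. It suffices to encode those states.

Let $Q_x$ be the set of darts that ever have colour $x$. Consider $d\in Q_x$ not belonging to the input $x$ itself. It first receives colour $x$ at a flip consuming a node $v\ni d$ and another node $v'$ of colour $x$. All three darts of $v$ receive colour $x$ for the first time at this flip.

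If $v$ contains a bad dart, call $(x,d)$ a *seed*. There are at most $3\sum_{d\text{ bad}}\kappa(d)$ seeds.

Otherwise $v$ has a colour $x'$, which is larger than $x$. Let $\{f,\bar f\}$ be the flipped edge, with $f\in v'$, and call $f$ the *parent* of $d$ in $Q_x$. The parent received colour $x$ before $d$ did. Moreover, $\bar f$ and $d$ are good darts of $Q_{x'}$. The good dart $\bar f$ has at most $D$ colours. So by (F2), given $f$ and the sets $Q_{x'}$ for all colours $x'$ larger than $x$, there are at most $3D^2$ candidates for $d$.

Send $I$, the set of bad darts and the seeds, using $O(n+Z)$ bits. Then send the sets $Q_x$ from the largest colour to the smallest. The parent relation makes $Q_x$ a forest whose roots are known: they are the darts of $x$ and the seeds of colour $x$. Traverse this forest, giving the number of children of each dart in unary and naming each child among its candidates. This costs $O(\log D)$ bits per element, and $O(Z\log D)$ bits in all.

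The decoder now knows the final colour of each good dart, namely its least colour. Apply (F4) with these labels, as (F2) permits. The total is $O(n\log^2D)$ bits. ∎

### 2.3 Taking a square root

**Lemma 5.** *If $D\ge\ell^2$ and $m\le n/\ell^2$, then*
$$N(D,m)\le N\big(\ell^4\sqrt D,\ m+2n/\ell^3\big)^2\cdot D^{O(n)}.$$

*Proof.* Consider a $(D,m)$-bounded sequence with its sets $I,O$. For a node $v$, put
$$P(v)=\{x\in I:x\le v\},\qquad F(v)=\{y\in O:y\ge v\}.$$
For a flip $\varphi$, let $P(\varphi)$ be the common value of $P$ on the nodes it creates, and $F(\varphi)$ the common value of $F$ on the nodes it consumes.

Let $\preceq$ be the order on flips generated by putting $\varphi\preceq\psi$ when $\psi$ consumes a node created by $\varphi$. Along $\preceq$, the sets $P$ increase and the sets $F$ decrease.

**Step 1: three phases.** Put $M=\ell\sqrt D$, so that $M\le D$. Call a flip $\varphi$

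- *early* if $|P(\varphi)|\le M$;
- *middle* if $|P(\varphi)|>M$ and $|F(\varphi)|>M$;
- *late* if $|P(\varphi)|>M$ and $|F(\varphi)|\le M$.

Performing the flips in any order extending $\preceq$ gives the same nodes, the same order $\le$ and the same final state. We may therefore perform the early flips first, then the middle flips, and then the late flips:
$$G_0\longrightarrow G_1\longrightarrow G_2\longrightarrow G_3 .$$

Every vertex $u$ of $G_1$ has $|P(u)|\le M$, and every vertex $v$ of $G_2$ has $|F(v)|\le M$. Apply (F1) to the first phase with $I$ and all its outputs, and to the last phase with all its inputs and $O$. Both phases are $(M\ell^3,\ m+2n/\ell^3)$-bounded.

It remains to describe $G_2$ in $O(n\log D)$ bits, given $G_1$.

**Step 2: roots.** An *entry* is a vertex $u$ of $G_1$ consumed by a middle flip, which we denote by $\varphi_u$. An *exit* is a vertex $v$ of $G_2$ created by a middle flip, which we denote by $\psi_v$. The entries and the exits cover the same set $\Omega'$ of darts. Outside $\Omega'$, the states $G_1$ and $G_2$ agree.

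Let $u$ be an entry, and let $\{f,\bar f\}$ be the edge flipped by $\varphi_u$, with $f\in u$. In $G_1$ the dart $\bar f$ lies in an entry $u'\neq u$. This entry is adjacent to $u$, and $\varphi_{u'}\preceq\varphi_u$.

- If $\varphi_{u'}\neq\varphi_u$, let $u$ point to $u'$.
- If $\varphi_{u'}=\varphi_u$, then $|P(u)\cup P(u')|>M$. Choose one of $u,u'$ with $|P|>M/2$, call it a *root*, and let the other point to it.

Following pointers from any entry $u$ leads to a root $r(u)$, and
$$|P(r(u))|>M/2,\qquad P(r(u))\subseteq P(\varphi_u).$$
If a dart lies in the entry $u$ and in the exit $v$, then $\varphi_u\preceq\psi_v$. Hence
$$x\le y\quad\text{for all }x\in P(r(u))\text{ and }y\in F(\psi_v).\tag{1}$$

**Step 3: sampling.** Choose $A\subseteq I$ and $B\subseteq O$ by keeping each element independently with probability $\rho=4(\ln\ell)/M$. Let $H$ be the set of dependent pairs in $A\times B$. For $x\in A$, let $W_x$ be the set of vertices $u$ of $G_1$ with $x\le u$.

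Call a dart with entry $u$ and exit $v$ *unlucky* if $A$ misses $P(r(u))$ or $B$ misses $F(\psi_v)$. This has probability at most $2e^{-\rho M/2}=2/\ell^2$. If $b$ is the number of unlucky darts, then
$$\mathbb E\Big[\sum_{x\in A}|W_x|+\ell\,(|A|+|H|+b)\Big]\le nM\rho+\ell\Big(n\rho+nD\rho^2+\frac{6n}{\ell^2}\Big)=O(n\log\ell).\tag{2}$$
Fix $A,B$ for which the quantity in brackets is at most its expectation.

Wherever possible, choose $x_r\in A\cap P(r)$ for each root $r$, and $y_v\in B\cap F(\psi_v)$ for each exit $v$. If a good dart of $\Omega'$ is not unlucky, and has entry $u$ and exit $v$, give it the label $y_v$. By (1), the pair $(x_{r(u)},y_v)$ belongs to $H$. By (F2), each label is used at most $3D$ times.

**Step 4: encoding.** Number the elements of $A$ and of $B$ arbitrarily, and send the following.

1. The entries, the roots, the pointers and the set of labelled darts. Since $G_1$ is cubic, this takes $O(n)$ bits.
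2. The sets $W_x$. By (F3), each is connected in $G_1$. It is described by one vertex and a traversal of a spanning tree, in $O(\ell+|W_x|)$ bits.
3. The set $H$, in $O(\ell)$ bits per pair.
4. The elements $x_r$. The set $A\cap P(r)$ is known from item 2 and has at most $M\le D$ elements, so each takes $O(\log D)$ bits.
5. The labels. Each is one of the at most $D$ partners of $x_{r(u)}$ in $H$, so each takes $O(\log D)$ bits.

Finally apply (F4), with at most $3m+b$ unlabelled darts. This determines the exits, and hence $G_2$. By (2), the total is $O(n\log D)$ bits. ∎

### 2.4 Proof of Theorem 3

Let $J\ge0$ be least with $\ell^{2^J}\ge K$. Then $2^J\log\ell\le2\log K$ and $J\le1+\log\ell$. For $0\le j\le J$, put
$$D_j=\ell^{\,8+2^j},\qquad m_j=\frac{2(J-j+1)n}{\ell^3}\le\frac n{\ell^2},\qquad E_j=\log N(D_j,m_j).$$
By (F1), the sequences in the theorem are $(D_J,m_J)$-bounded.

Lemma 4 gives $E_0=O(n\log^2\ell)$. Since $\ell^4\sqrt{D_j}=D_{j-1}$, Lemma 5 gives
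$$E_j\le2E_{j-1}+O(n\,2^j\log\ell).$$
Hence $E_J/2^J\le E_0+O(nJ\log\ell)=O(n\log^2\ell)$, and so $E_J=O(n\log K\log\ell)$. ∎

## 3. From curves to flips

Let $\Gamma$ be a finite set of curves on $S_g$, and put $n=12g-6$.

**Proposition 6.** *To every set $Y\subseteq\Gamma$ of pairwise disjoint curves one can assign a state $G_Y$ on $n$ vertices, with the following property. For every pants decomposition $X\subseteq\Gamma$ and every $0<p\le1$, there are $Y\subseteq X$ and a flip sequence starting at $G_Y$ such that:*

1. *$|Y|\le3pn$;*
2. *the sequence has at most $217n/p$ dependent pairs;*
3. *the type of $X$ is determined by $Y$, the final state and $O(n+|Y|\log n)$ further bits.*

The proof occupies this section.

### 3.1 The initial state

Form a hyperbolic surface from a regular $4g$-gon, and triangulate the polygon by diagonals. This gives a geodesic triangulation $R$ of $S_g$ with one vertex and $4g-2$ triangles.

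Represent the curves of $\Gamma$ by geodesics, and move the vertex of $R$ slightly so that it lies on none of them. The curves then cross the triangles in arcs that cut off corners. Remove a small open disc around the vertex, disjoint from the curves, and call the remaining surface $S^\circ$.

Let $Y\subseteq\Gamma$ consist of disjoint curves. Cutting $S^\circ$ along $Y$ and $R$ divides each triangle into one central hexagon and some quadrilaterals. We call these the *$Y$-cells*, and we call their sides on $R$ *gates*. A hexagon has three gates and a quadrilateral has two. Hence a component of $S^\circ$ cut along $Y$ that contains $h$ hexagons satisfies
$$\chi=-h/2.\tag{3}$$

Every such component has $\chi<0$, so it contains a hexagon. The quadrilaterals therefore form chains, possibly of length zero, which join the $n$ hexagon gates in pairs.

Define $G_Y$ to have one vertex for each hexagon gate, one edge for each chain, and one edge for each pair of gates of the same hexagon. This is a cubic multigraph depending only on $Y$. Fix an identification of it with a state.

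Now let $Y\subseteq X$, where $X$ is a pants decomposition, and put $X'=X\setminus Y$. Let $s(x)$ be the number of distinct curves of $X'$ crossing the gate $x$.

Choose $Y$ by keeping each curve of $X$ independently with probability $p$. At a corner of a triangle, list the distinct curves of $X$ that cut off this corner, in order of first appearance from the centre outwards. Those with such an arc inside the $Y$-hexagon all precede the first member of $Y$, so their expected number is at most $1/p$.

The arcs through a gate come from two corners, so $\mathbb E\sum_xs(x)\le2n/p$. Also $\mathbb E|Y|\le pn$. By Markov's inequality we can fix $Y$ with
$$|Y|\le3pn,\qquad\sum_xs(x)\le6n/p.\tag{4}$$

### 3.2 Strands and marks

Each edge of $G_Y$ carries *strands*. These are the arcs of $X'$ running along the corresponding chain, or between the corresponding gates of a hexagon. The strands of an edge are linearly ordered, up to reversal.

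Each vertex has a *main* dart, initially that of its chain. The strands of the main dart split into two complementary intervals, which continue in order along the other two darts. Following the strands traces out the curves of $X'$. We maintain this combinatorial structure throughout the flip sequence.

The strands *at* a vertex are those of its main dart. The vertex is *active* if both intervals are nonempty, *passive* if exactly one is, and *void* otherwise. At a passive vertex, either nonempty dart may serve as the main dart.

At an active vertex we *mark* the two strands next to the division point. A passive vertex has one marked strand, initially the one next to the empty interval.

Call two distinct curves of $X'$ *linked* if they contain consecutive strands at some vertex, or if an edge without strands joins two passive vertices whose marks lie on these two curves. Call a pair of pants of $X$ *ordinary* if it has no boundary curve in $Y$ and does not contain the vertex of $R$.

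We maintain three properties.

- **(S1)** Two distinct strands of an edge, followed in the same direction, eventually enter different darts.
- **(S2)** Each curve carries at most 36 marks.
- **(S3)** The set of boundary curves of each ordinary pair of pants is connected under the relation "linked".

We first check them in $G_Y$.

If (S1) failed, two distinct lifts of closed geodesics to the hyperbolic plane would cross the same infinite sequence of lifted triangles. They would share an ideal endpoint, which is impossible.

For (S2), each mark in a triangle lies on a side of the $X$-hexagon of that triangle. By (3), a pair of pants of $X$ contains two $X$-hexagons, or four if it contains the removed disc. A curve therefore borders at most six $X$-hexagons. Each triangle has at most six marks.

For (S3), the gates of the $X$-cells cut an ordinary pair of pants into discs, so they connect its boundary circles to one another. The endpoints of each such gate lie on consecutive strands of a chain of $Y$-cells. The curves through these endpoints are thus equal or linked.

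### 3.3 The flips

Suppose there is an active vertex. Take one, $u=\{e,a,b\}$, with the largest number of strands, and let $e$ be its main dart. Let $v$ be the vertex containing $\bar e$.

By maximality, $\bar e$ is not a non-main dart of an active vertex. So $v\ne u$, and we can write $v=\{\bar e,c,d\}$ with $\bar e$ main. Using bold letters for ordered lists of strands, we have
$$\mathbf e=\mathbf a\mathbf b=\mathbf c\mathbf d .$$
There are three cases.

**(i) $v$ is passive.** Say $\mathbf d$ is empty and, by symmetry, the mark of $v$ lies in $\mathbf a$. Flip to $\{e,a,d\}$ and $\{\bar e,b,c\}$, and let the flipped edge carry $\mathbf a$. The first new vertex is passive and keeps the mark of $v$. The second is active, with main dart $c$, and has the strands and marks of $u$.

**(ii) $v$ is active and the division points differ.** By symmetry, $\mathbf a=\mathbf c\mathbf z$ and $\mathbf d=\mathbf z\mathbf b$ with $\mathbf z$ nonempty. Flip to $\{e,a,c\}$ and $\{\bar e,b,d\}$, and let the flipped edge carry $\mathbf z$. Both new vertices are active, with main darts $a$ and $d$. Their division points are the two old ones.

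**(iii) $v$ is active and the division points agree.** Flip to $\{e,a,c\}$ and $\{\bar e,b,d\}$, and let the flipped edge carry no strands. Both new vertices are passive. Mark the last strand of $\mathbf a$ at the first, and the first strand of $\mathbf b$ at the second.

*The properties persist.* No move changes how the strands of $a,b,c,d$ are joined to one another. So the curves and (S1) are preserved. No move increases the number of marks on a curve, so (S2) is preserved.

Consecutive strands of $\mathbf e$ remain consecutive at one of the new vertices, except for the pair at the division point in (iii). That pair is recorded by the new empty edge. In (i), the empty dart of the passive vertex stays with its mark. Thus linked curves stay linked, and (S3) is preserved.

*The process ends.* Moves (ii) and (iii) decrease the total number of strands at active vertices, and move (i) preserves it. After a move (i), we continue with the active vertex just created.

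In the subgraph of nonempty edges, passive vertices have degree two. So the path leaving $u$ along $e$ through passive vertices reaches an active vertex. By maximality it arrives at a main dart, necessarily of a vertex other than $u$. Each move (i) shortens this path by one edge. A move (ii) or (iii) therefore occurs after finitely many steps.

### 3.4 The final state

In the final state no vertex is active, so the nonempty edges form disjoint cycles. By (S1), each of these edges has exactly one strand. The cycles therefore correspond bijectively to the curves of $X'$. Each cycle has at most 36 vertices, by (S2). The cycles of linked curves are joined by an edge.

*Dependent pairs.* In every move, each curve through a created vertex passes through both consumed vertices. So if $x\le y$ and the output $y$ is not void, then the curve through $y$ passes through $x$. Void vertices are never consumed or created. By (4), the number of dependent pairs is at most
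$$n+36\sum_xs(x)\le217n/p.$$

*Recovering the type.* Given the final state, specify the nonempty edges with $O(n)$ bits. Their cycles name the curves of $X'$.

With $O(n)$ more bits, specify the edges that join two distinct cycles whose curves bound a common pair of pants. This defines a simple graph on $X'$ of maximum degree at most 4.

By (S3), the boundary of an ordinary pair of pants is a multiset of three curves whose support is connected in this graph. There are $O(n)$ such multisets, and each bounds at most two pairs of pants. So $O(n)$ bits give the boundaries of all ordinary pairs of pants.

There are at most $2|Y|+1$ other pairs of pants. We list their boundaries with $O(\log n)$ bits each. The list of all boundary triples determines the dual graph, and hence the type of $X$. This proves Proposition 6. ∎

## 4. Proofs of the main results

**Proof of Theorem 1.** Let $|\Gamma|\le2^L$, and put $p=1/L$ and $K=217L$. Then $K\ge\ell$. If $K>n$, the first claim is trivial, since there are only $g^{O(g)}$ types. Otherwise, by Proposition 6, every type occurring in $\Gamma$ is determined by three pieces of data:

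- a set $Y$, with at most $(2^L+1)^{3n/L}=2^{O(n)}$ choices;
- a final state, with at most $K^{O(n\log\log n)}$ choices for each $Y$, by Theorem 3;
- a string of $O(n+(n/L)\log n)=O(n)$ bits.

The number of types is therefore $L^{O(g\log\log g)}$.

On the other hand, there are $(2g-3)!!$ ways to add a perfect matching to a labelled cycle of length $2g-2$. Each cubic multigraph arises in at most $2^{O(g)}$ of these ways, because it has at most that many rooted oriented Hamilton cycles. So $S_g$ has at least $g^g2^{-O(g)}$ types of pants decomposition.

If $\Gamma$ is universal, take $L=\max(\log|\Gamma|,\log g)$. Comparing the two counts gives
$$\log L=\Omega\!\left(\frac{\log g}{\log\log g}\right).$$
For large $g$ this forces $L>\log g$. Hence $L=\log|\Gamma|$, and the bound on $U(g)$ follows. ∎

**Proof of Corollary 2.** We use two known results.

- In a $k$-universal metric, every type of pants decomposition is realized by curves that are each a concatenation of at most $4k$ shortest paths. See [6, Proposition 14] and the proof of [1, Lemma 9].
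- For fixed $q$, a set of pairwise non-homotopic essential simple arcs on a punctured surface, pairwise crossing at most $q$ times, has size $O_q(|\chi|^{q+1})$ [9].

Fix one such realization of each type. Call the finitely many nonconstant shortest paths involved *pieces*. Choose a point $o$ lying on none of the complete geodesics that extend pieces; their union has measure zero. For each endpoint $x$ of a piece, fix a shortest path $\sigma_x$ from $o$ to $x$.

Recall that two shortest paths with two common points coincide between these points, unless the points are the endpoints of both paths. It follows from this and the choice of $o$ that, for each piece $\gamma$ from $x$ to $y$, the loop $\sigma_x\gamma\sigma_y^{-1}$ is simple.

It also follows that the intersection of two such loops has at most 18 components. Viewed as arcs in $S_g\setminus\{o\}$, the loops therefore have pairwise intersection numbers bounded by an absolute constant. By [9], they represent only $g^{O(1)}$ elements of $\pi_1(S_g,o)$.

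Every curve in our realizations is freely homotopic to a product of at most $4k$ of these elements and their inverses. Thus $U(g)\le g^{O(k)}$. Theorem 1 now gives the claim, after decreasing $c$. ∎
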